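\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setenumerate[1]{label=(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theo]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ORR}{\overline{\RR}}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wc}[1]{\langle #1\rangle}
\newcommand{\icf}[1]{\llbracket #1\rrbracket}
\renewcommand{\tilde}{\widetilde}

\title{Partition Equivalence via Weighted Colour Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
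Colour refinement shrinks a linear program by merging variables and
constraints along an equitable partition. Grohe, Kersting, Mladenov and
Selman proved that solutions can be transferred between any two linear
programs that are \emph{partition equivalent}, that is, connected by a chain
of such merging steps and their inverses. Their theorem is not algorithmic,
and they asked whether partition equivalence is decidable.

We show that it is decidable in polynomial time. Every equivalence class has
a member, unique up to isomorphism, with both the fewest variables and the
fewest constraints. We compute this member, together with the transfer maps,
by a version of colour refinement with unknown weights. It can have a single
variable when ordinary colour refinement merges nothing.

We also prove two lower bounds. Distinguishing matrices that can be reduced
to one column from matrices that cannot lose any column is as hard as linear
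programming. And the iterated core factor, for which Grohe et al.\ asked for
a quasilinear algorithm, requires essentially quadratic time unless circuit
satisfiability can be decided exponentially faster than by exhaustive search.
\end{abstract}

\section{Introduction}

A partition of the rows and columns of a matrix is \emph{equitable} if each of
the resulting blocks has constant row sums and constant column sums.
Replacing every block by its row sum gives a \emph{factor matrix}. Grohe,
Kersting, Mladenov and Selman~\cite{gkms} showed that a linear program can be
replaced by any of its factors. They also showed that colour refinement finds
the smallest factor $[A]$ of a matrix $A$, the \emph{core factor}, in time
$O((n+m)\log n)$. Here $n$ counts the rows and columns of $A$, and $m$ is the
total bitlength of its nonzero entries.

The reduction need not end there. The core factor may have proper factors of
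its own, and repeating the construction until nothing changes gives the
\emph{iterated core factor} $\icf A$. It may even help to pass to a larger
matrix first. Write $A^1\approx A^2$ if $A^1$ and $A^2$ have isomorphic
factors. The transitive closure $\approx^*$ of this relation is called
\emph{partition equivalence}. The general reduction theorem
\cite[Theorem~7.2]{gkms} says that linear programs with partition equivalent
matrices are related, in both directions, by linear maps that preserve
feasibility and optimality.

That theorem comes with no way of testing its hypothesis or of finding the
smallest program to which it applies. The definition bounds neither the
length of a chain nor the size of its members, and $\icf A$ is not an
invariant of the class of $A$. Two questions are left open in
\cite[Section~6.2]{gkms}. Is partition equivalence decidable, perhaps in
polynomial time? Can the time $O(n(n+m)\log n)$ for computing $\icf A$ be
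lowered to $O((n+m)\log n)$? We answer the first question positively. We
answer the second negatively, under an assumption implied by the Strong
Exponential Time Hypothesis.

\subsection*{Colour Refinement with Unknown Weights}

Consider a partition $(\CP,\CQ)$ of the rows and columns of $A$ in which each
block $P\times Q$ has constant row sums $B_{PQ}$. We call it \emph{weighted
equitable} if there are positive rational weights $p_v,q_w$, adding up to $1$
on each class, such that
\[
\sum_{v\in P}p_vA_{vw}=B_{PQ}\,q_w\qquad
\text{for all }P\in\CP,\ Q\in\CQ,\ w\in Q.
\]
Uniform weights give the equitable partitions. Although different partitions
may need different weights, we prove that every matrix has a coarsest
weighted equitable partition. We call the corresponding matrix $B$ the
\emph{weighted core} $\wc A$ of $A$.

The proof is an algorithm (Theorem~\ref{theo:alg}). For the current
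partition, it chooses weights that minimise the total absolute error in the
equations above, and then it splits the classes according to the signs of the
weights and of the errors. If $\wc A$ has $k$ rows and columns in total, the
algorithm solves fewer than $2k$ linear programs, each with $O(n+m)$ nonzero
coefficients. We then prove (Theorem~\ref{theo:char}) that
\[
A^1\approx^*A^2\iff\wc{A^1}\cong\wc{A^2},
\]
and that chains of three $\approx$-steps always suffice.

\subsection*{Application to Linear Programming}

Our main result, Theorem~\ref{theo:main}, is an algorithmic and optimal form
of the reduction theorem. In polynomial time we can decide whether two linear
programs are partition equivalent and, if they are, compute stochastic
matrices that transfer feasible solutions without changing the objective
value. Moreover, one program in each class simultaneously minimises the
numbers of variables, constraints and nonzero coefficients. It is unique up
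to isomorphism, and we can compute it in polynomial time.

\begin{exa}
Consider the program $\min\{c^\tr x\mid Ax=b,\ x\ge0\}$ given by
\[
\tilde A=\begin{pmatrix}A&b\\c^\tr&\infty\end{pmatrix}=
\left(\begin{array}{cc|cc|c}
1&1&1&0&1\\
2&0&0&1&1\\\hline
2&1&6&3&\infty
\end{array}\right).
\]
The four costs are distinct, and so are the two constraints. Hence colour
refinement merges nothing. However, the partition shown by the lines is
weighted equitable, with weights $(\frac23,\frac13)$ on each class of size
two. It gives
\[
\wc{\tilde A}=\begin{pmatrix}2&1&1\\3&9&\infty\end{pmatrix}.
\]
The reduced program is to minimise $3x_1'+9x_2'$ subject to $2x'_1+x'_2=1$ and
$x'\ge0$. Its optimal solution $(\frac12,0)^\tr$ expands to the optimal
solution $(\frac12,\frac12,0,0)^\tr$ of the original program.
\end{exa}

One would like to find the smallest program in quasilinear time, as one can
the core factor. This would solve linear programming itself. We reduce
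feasibility of linear programs, in quasilinear time, to distinguishing
matrices whose weighted core has one column from matrices whose weighted core
keeps all columns (Theorem~\ref{theo:lphard}). In particular, partition
equivalence has a strongly polynomial algorithm if and only if linear
programming has one. Even the iterated core factor is expensive: computing it
in time $O((n+m)^{2-\varepsilon})$ would give an exponential speed-up for the
satisfiability of arbitrary Boolean circuits (Theorem~\ref{theo:seth}).

\subsection*{Related Work}

The reduction of \cite{gkms} has been extended to convex quadratic
programs~\cite{mkk}, to empirical risk minimisation~\cite{zhu}, and, by van
der Hulst~\cite{hulst}, to reflection symmetries and mixed-integer programs.
These extensions use ordinary equitable partitions; see
Section~\ref{sec:comp} for a comparison. Permenter and Parrilo~\cite{pp}
minimise dimension within a different family of reductions, given by
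orthogonal projections.

Attaching weights to equitable partitions is an established idea. For graphs
weighted by their Perron vector, see Fiol~\cite{fiol} and Abiad, Hojny and
Zeijlemaker~\cite{ahz}. Closest to our structural results is the work of
Can\c{c}ado and Coutinho~\cite{cc}, who relate common quotients of two graphs
to stochastic matrices and also treat weighted vertices. The two equations
that define a weighted equitable partition are rectangular analogues of
classical conditions for lumping a Markov chain~\cite{ks,rp}. Piazza and
Rossi~\cite{pr} compute coarsest lumpings when transition rates may be
rescaled by unknown factors. We know of no earlier answer to either of the
two questions above.

\section{Preliminaries}

Matrices have nonempty finite index sets and, as in \cite{gkms}, entries in
$\ORR=\RR\cup\{\infty\}$. We use the rules $r+\infty=\infty$,
$0\cdot\infty=0$, and $r\cdot\infty=\infty$ for $r>0$. If one factor of a
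matrix product contains $\infty$, then all other factors will be real and
nonnegative, so the associative and distributive laws hold. A matrix is
\emph{rational} if its finite entries are. Inputs to algorithms are rational
and sparsely represented; the structural results hold for all matrices. We
write $A\cong B$ if $A$ and $B$ agree up to renaming rows and columns. The
\emph{support} of a matrix or vector is the set of its nonzero positions. A
matrix is \emph{stochastic} if it is nonnegative with all row sums $1$.

Let $A\in\ORR^{V\times W}$. We put $F(v,Q):=\sum_{w\in Q}A_{vw}$ and
$F(P,w):=\sum_{v\in P}A_{vw}$. A \emph{partition} of $A$ is a pair $(\CP,\CQ)$
of partitions of $V$ and $W$. It is \emph{row-equitable} if, for all
$P\in\CP$ and $Q\in\CQ$, the value $B_{PQ}:=F(v,Q)$ is the same for all
$v\in P$. We then call $B\in\ORR^{\CP\times\CQ}$ its \emph{quotient}. It is
\emph{equitable} if in addition $F(P,w)$ is the same for all $w\in Q$. The
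factor matrices of $A$ are the quotients of its equitable partitions, and
$[A]$ is the quotient of the coarsest one. A \emph{partition matrix} is a
stochastic $0$-$1$-matrix without zero columns. Its columns are the indicator
vectors of the classes of a partition.

We use three standard facts; see \cite{schrijver} for the first two and
\cite{ks} for the third.
\begin{itemize}
\item A feasible and bounded rational linear program has a rational optimal
solution, and one can be found in polynomial time.
\item (Stiemke's lemma.) Let $G$ be a matrix over $\QQ$ such that $Gz\ge0$
implies $Gz=0$. Then $p^\tr G=0$ for some rational vector $p$ with positive
entries.
\item The powers of an irreducible stochastic matrix with positive diagonal
converge. All rows of the limit equal the unique stationary distribution,
which is positive.
\end{itemize}

\section{Weighted Equitable Partitions}

A \emph{weighting} of a partition $(\CP,\CQ)$ of $A\in\ORR^{V\times W}$ is a
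pair of nonnegative vectors $p\in\QQ^V$, $q\in\QQ^W$ whose entries add up to
$1$ on each class. The partition is \emph{weighted equitable} if it is
row-equitable, with quotient $B$, and has a weighting with positive entries
such that
\begin{equation}\label{eq:we}
\sum_{v\in P}p_vA_{vw}=B_{PQ}\,q_w\qquad
\text{for all }P\in\CP,\ Q\in\CQ,\ w\in Q.
\end{equation}
Since the weights are positive, a block that contains $\infty$ then contains
it in each of its rows and each of its columns. Every equitable partition is
weighted equitable. Indeed, summing a block in two ways gives
$|Q|\,F(P,w)=|P|\,B_{PQ}$, which is \eqref{eq:we} for uniform weights.

It is convenient to have the definition in matrix form. A \emph{weight
matrix} for a partition matrix $C$ is a rational stochastic matrix $R$ with
the same support as $C^\tr$. Note that $RC=I$. We write $A\to B$ if there are
partition matrices $C,D$, with weight matrices $R,S$ respectively, such that
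\begin{equation}\label{eq:mat}
AD=CB\qquad\text{and}\qquad RA=BS.
\end{equation}
The first equation expresses row-equitability, and the second is
\eqref{eq:we}. Thus $A\to B$ if and only if $B$ is isomorphic to the quotient
of a weighted equitable partition of $A$. In this case $B=RAD$.

\begin{lem}\label{lem:trans}
If $A\to B$ and $B\to B'$, then $A\to B'$.
\end{lem}

\begin{proof}
Let the witnesses be $C,D,R,S$ and $C',D',R',S'$. Then $CC'$ and $DD'$ are
partition matrices with weight matrices $R'R$ and $S'S$. Moreover,
$ADD'=CBD'=CC'B'$ and $R'RA=R'BS=B'S'S$.
\end{proof}

The next lemma simulates weights by copying rows and columns.

\begin{lem}\label{lem:blow}
If $A\to B$, then some matrix $H$ has a factor isomorphic to $A$ and a factor
isomorphic to $B$.
\end{lem}

\begin{proof}
Take $(\CP,\CQ)$ and $(p,q)$ as in \eqref{eq:we}, and let $L$ be a common
denominator of the weights. The matrix $H$ has $Lp_v$ copies of each row $v$
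and $Lq_w$ copies of each column $w$. The entry at a copy of $v$ and a copy of
$w$ is $A_{vw}/(Lq_w)$.

If we group the copies of each row and of each column, we get constant blocks
with row sums $A_{vw}$. This is an equitable partition with quotient $A$. Now
group the copies according to $\CP$ and $\CQ$ instead. The block belonging to
$P,Q$ has row sums $F(v,Q)=B_{PQ}$ and column sums
$\sum_{v\in P}p_vA_{vw}/q_w=B_{PQ}$. This is an equitable partition with
quotient $B$.
\end{proof}

\section{Weighted Colour Refinement in Polynomial Time}\label{sec:alg}

Fix $A\in\ORR^{V\times W}$. We call a partition of $A$ \emph{safe} if every
weighted equitable partition refines it. Our algorithm starts from the safe
partition $(\{V\},\{W\})$ and refines it by steps of two kinds.

A \emph{sum step} splits the row classes of $(\CP,\CQ)$ according to the
vectors $(F(v,Q))_{Q\in\CQ}$, and the column classes according to the sets
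$\{P\in\CP\mid F(P,w)=\infty\}$. A partition is \emph{stable} if a sum step
leaves it unchanged.

\begin{lem}\label{lem:sum}
A sum step turns a safe partition into a safe partition.
\end{lem}

\begin{proof}
Let $(\CP,\CQ)$ be safe, and let $(\CP',\CQ')$ be weighted equitable with
quotient $B'$. For $v\in P'\in\CP'$, the value
$F(v,Q)=\sum_{Q'\subseteq Q}B'_{P'Q'}$ does not depend on the choice of $v$.
For $w\in Q'\in\CQ'$, we have $F(P,w)=\infty$ if and only if
$B'_{P'Q'}=\infty$ for some $P'\subseteq P$, and this does not depend on the
choice of $w$. So no class of $(\CP',\CQ')$ is split.
\end{proof}

The weights have to be rational even if $A$ is not. We therefore fix a basis
of the $\QQ$-vector space spanned by $1$ and the finite entries of $A$, and
identify this space with $\QQ^d$. For $x\in\QQ^d$, let $\|x\|$ be the sum of
the absolute values of the coordinates, and let $\sgn x\in\{-1,0,1\}^d$ be the
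vector of their signs. For rational $A$ we take the basis $\{1\}$, so these
are the usual absolute value and sign.

Let $(\CP,\CQ)$ be stable, with quotient $B$. The \emph{errors} of a weighting
$(p,q)$ are defined, for $P\in\CP$ and $w\in Q\in\CQ$, by
\begin{equation}\label{eq:err}
\delta_{Pw}:=\sum_{v\in P}p_vA_{vw}-B_{PQ}\,q_w
\end{equation}
if $B_{PQ}$ is finite, and by $\delta_{Pw}:=0$ otherwise. The weights add up
to $1$ on $P$ and on $Q$, so
\begin{equation}\label{eq:zero}
\sum_{w\in Q}\delta_{Pw}=0.
\end{equation}
A weighting is \emph{optimal} if it minimises
\[
\Phi(p,q):=\sum_{P\in\CP}\sum_{w\in W}\|\delta_{Pw}\|.
\]
Zero weights are allowed here. The minimum is attained, since it is the value
of a feasible and bounded rational linear program. An optimal weighting is
\emph{maximal} if the support of $(p,q,\delta)$, written out in rational
coordinates, is inclusion-wise maximal among optimal weightings.

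A \emph{sign step} chooses a maximal optimal weighting. It splits the row
classes according to $\sgn p_v$, and the column classes according to
$\sgn q_w$ and $(\sgn\delta_{Pw})_{P\in\CP}$. The following lemma is the key
to the algorithm.

\begin{lem}[Sign Lemma]\label{lem:sign}
Let $(\CP,\CQ)$ be safe and stable.
\begin{enumerate}
\item The partition produced by a sign step is safe.
\item If a sign step splits no class, then $(\CP,\CQ)$ is weighted equitable,
and the chosen weighting witnesses this.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(p,q)$ be the chosen weighting, with errors $\delta$.

To prove (1), let $(\CP',\CQ')$ be weighted equitable, with quotient $B'$ and
positive weights $p',q'$. It refines $(\CP,\CQ)$. We redistribute the weight
within each of its classes by putting
\[
\hat p_v:=p(P')\,p'_v\quad(v\in P'\in\CP'),\qquad
\hat q_w:=q(Q')\,q'_w\quad(w\in Q'\in\CQ'),
\]
where $p(P')$ and $q(Q')$ denote total weights. Then $(\hat p,\hat q)$ is a
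weighting of $(\CP,\CQ)$. We claim that its errors are
\begin{equation}\label{eq:hat}
\hat\delta_{Pw}=q'_w\sum_{u\in Q'}\delta_{Pu}
\qquad(P\in\CP,\ w\in Q'\in\CQ').
\end{equation}
Let $Q'\subseteq Q\in\CQ$. If $B_{PQ}=\infty$, both sides are zero. Otherwise,
\eqref{eq:we} for $(\CP',\CQ')$ gives
\[
\sum_{v\in P}\hat p_vA_{vw}
=q'_w\sum_{P'\subseteq P}p(P')B'_{P'Q'}
=q'_w\sum_{v\in P}p_vF(v,Q')
=q'_w\sum_{u\in Q'}\sum_{v\in P}p_vA_{vu}.
\]
Subtracting $B_{PQ}\hat q_w=q'_w\sum_{u\in Q'}B_{PQ}q_u$ proves
\eqref{eq:hat}. It follows that
\[
\Phi(\hat p,\hat q)=\sum_{P\in\CP}\sum_{Q'\in\CQ'}
\Big\|\sum_{u\in Q'}\delta_{Pu}\Big\|\le\Phi(p,q).
\]
As $(p,q)$ is optimal, equality holds. Hence $(\hat p,\hat q)$ is optimal too,
and no inner sum has terms of opposite signs in any coordinate.

Since $p'$ and $q'$ are positive, every nonzero coordinate of $(p,q,\delta)$
therefore has the same sign as the corresponding coordinate of
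$(\hat p,\hat q,\hat\delta)$. By maximality, the two vectors have the same
support. So they have the same signs everywhere. By the definition of
$\hat p,\hat q$ and by \eqref{eq:hat}, these signs are constant on the classes
of $\CP'$ and $\CQ'$. Thus the sign step splits none of these classes.

To prove (2), note that the weights have constant sign and sum $1$ on each
class, so they are positive. For $P\in\CP$ and $Q\in\CQ$, the errors
$\delta_{Pw}$ with $w\in Q$ all have the same sign vector, so they vanish by
\eqref{eq:zero}. This is \eqref{eq:we} if $B_{PQ}$ is finite. If
$B_{PQ}=\infty$, then by stability every column of the block contains
$\infty$, and both sides of \eqref{eq:we} are $\infty$.
\end{proof}

\begin{theo}\label{theo:alg}
Every matrix $A$ has a weighted equitable partition that is refined by all
others. If $A$ is rational, this partition and weights for it can be computed
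in polynomial time. If the partition has $k$ classes in total, the algorithm
solves at most $2(k-1)$ linear programs, each with $O(n+m)$ nonzero
coefficients.
\end{theo}

\begin{proof}
Start with $(\{V\},\{W\})$. Apply sum steps until the partition is stable, and
then a sign step. Repeat this until a sign step splits no class. By
Lemmas~\ref{lem:sum} and~\ref{lem:sign}, the final partition is safe and
weighted equitable. We start with two classes, and every sign step but the
last adds a class, so there are at most $k-1$ sign steps.

It remains to implement a sign step for rational $A$. Consider the pairs
$(P,w)$ with $w\in Q$ and $B_{PQ}$ finite. Call such a pair \emph{active} if
$A_{vw}\neq0$ for some $v\in P$. There are at most $m$ active pairs. Any other
such pair contributes $|B_{PQ}|q_w$ to $\Phi$; let $\gamma_wq_w$ be the total
of these contributions for column $w$. For each active pair we introduce
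variables $\delta^+_{Pw},\delta^-_{Pw}\ge0$ and require
$\delta^+_{Pw}-\delta^-_{Pw}$ to equal the right-hand side of \eqref{eq:err}.
We then minimise
\[
\sum_{(P,w)\text{ active}}(\delta^+_{Pw}+\delta^-_{Pw})
+\sum_{w\in W}\gamma_wq_w
\]
subject to these constraints and to $(p,q)$ being a weighting. This program
has $O(n+m)$ nonzero coefficients. Its optimal solutions satisfy
$\delta^+_{Pw}\delta^-_{Pw}=0$, and the rational ones correspond to the
optimal weightings. An optimal solution whose support contains the supports
of all others gives a maximal optimal weighting.

A second linear program finds such a solution, by a device of Freund, Roundy
and Todd~\cite{frt}. Using the optimal value, write the set of optimal
solutions as $\{z\ge0\mid Ez=f\}$. Maximise $\sum_it_i$ subject to
\[
Ez=\lambda f,\qquad\lambda\ge1,\qquad 0\le t_i\le z_i,\qquad t_i\le1.
\]
Feasible pairs $(z,\lambda)$ can be added and scaled up. So at an optimum we
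have $t_i=1$ for every $i$ in the support of some optimal solution of the
first program, and $z/\lambda$ is as required.

The coefficients of the first program are computed directly from $A$ and the
current partition, and the second program needs only one further number, the
optimal value of the first. Thus all bitlengths are polynomially bounded.
\end{proof}

The quotient of the partition in Theorem~\ref{theo:alg} is the
\emph{weighted core} $\wc A$ of $A$.

\section{Weighted Cores and Partition Equivalence}

Unlike the core factor, the weighted core does not change when we pass to a
factor.

\begin{lem}\label{lem:core}
If $A\to B$, then $\wc A\cong\wc B$.
\end{lem}

\begin{proof}
Let $C,D,R,S$ witness $A\to B$, and let $C_*,D_*,R_*,S_*$ witness $A\to K$
for $K:=\wc A$. The first partition refines the second, so $C_*=CC'$ and
$D_*=DD'$ for partition matrices $C',D'$. The matrix $R_*C$ is rational and
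stochastic, and it has the support of $(C')^\tr C^\tr C$. Since $C^\tr C$ is
diagonal with positive diagonal entries, $R_*C$ is a weight matrix for $C'$.
Likewise, $S_*D$ is a weight matrix for $D'$. Furthermore,
\[
BD'=RADD'=RC_*K=C'K,\qquad (R_*C)B=R_*AD=K(S_*D).
\]
So $K$ is isomorphic to the quotient of a weighted equitable partition of
$B$. If this partition were not the coarsest one, $\wc B$ would have fewer
rows and columns in total than $K$. But $A\to\wc B$ by Lemma~\ref{lem:trans},
which would contradict the definition of $K$.
\end{proof}

Let $A^j\in\ORR^{V^j\times W^j}$ for $j=1,2$, with disjoint index sets, and
let $A^1\oplus A^2$ be the block diagonal matrix with blocks $A^1,A^2$.
Following \cite{gkms}, we call a partition of $A^1\oplus A^2$ \emph{balanced}
if each row class meets both $V^1$ and $V^2$ and each column class meets both
$W^1$ and $W^2$. The next theorem is the counterpart, for partition
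equivalence, of the description of fractional isomorphism in
\cite[Section~5]{gkms}.

\begin{theo}\label{theo:char}
The following are equivalent for matrices $A^1,A^2$ over $\ORR$.
\begin{enumerate}
\item $A^1\approx^*A^2$.
\item $\wc{A^1}\cong\wc{A^2}$.
\item There are matrices $H^1,H^2$ with $A^1\approx H^1\approx H^2\approx A^2$.
\item There are rational stochastic matrices $X,Y,X',Y'$ with
\[
XA^1=A^2Y\qquad\text{and}\qquad X'A^2=A^1Y',
\]
such that $X'$ has the support of $X^\tr$ and $Y'$ has the support of $Y^\tr$.
\item The coarsest weighted equitable partition of $A^1\oplus A^2$ is
balanced.
\end{enumerate}
\end{theo}

\begin{proof}
A matrix and its factors have isomorphic weighted cores by
Lemma~\ref{lem:core}. This gives (1)$\implies$(2). If (2) holds, then
$A^1\to B$ and $A^2\to B$ for $B:=\wc{A^1}$. Applying Lemma~\ref{lem:blow} to
both gives (3), and (3) implies (1).

To prove (2)$\implies$(4), let $C^j,D^j,R^j,S^j$ witness $A^j\to B$, and put
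\[
X:=C^2R^1,\quad Y:=D^2S^1,\quad X':=C^1R^2,\quad Y':=D^1S^2.
\]
These matrices have the required supports, and $XA^1=C^2BS^1=A^2Y$. The other
equation is symmetric.

To prove (4)$\implies$(5), let $A:=A^1\oplus A^2$ and
\[
X_0:=\frac12\begin{pmatrix}I&X'\\X&I\end{pmatrix},\qquad
Y_0:=\frac12\begin{pmatrix}I&Y'\\Y&I\end{pmatrix}.
\]
Then $X_0A=AY_0$, and hence $X_0^iA=AY_0^i$ for all $i\ge1$. The stochastic
matrix $X_0$ has symmetric support and positive diagonal. So it is a direct
sum of irreducible stochastic matrices with positive diagonal. Let $C$ be the
partition matrix of their index sets. The powers $X_0^i$ converge to $CR$,
where the rows of $R$ are the stationary distributions of the summands. These
are positive, and they are rational because they are the unique solutions of
rational linear systems. Thus $R$ is a weight matrix for $C$. In the same way,
$Y_0^i$ converges to $DS$ for a partition matrix $D$ with weight matrix $S$.

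For large $i$, the powers have the same supports as their limits. So we may
pass to the limit even if $A$ has infinite entries, and we get $CRA=ADS$. With
$B:=RAD$ this yields
\[
AD=ADSD=CRAD=CB,\qquad RA=RCRA=RADS=BS.
\]
Hence $C,D$ describe a weighted equitable partition of $A$. It is balanced,
because $X,X',Y,Y'$ have no zero rows. Every coarser partition is then
balanced as well.

To prove (5)$\implies$(2), let $(\CP,\CQ)$ be the partition in (5), with
quotient $B$ and weights $p,q$. Fix $j$, and write $P^j:=P\cap V^j$ and
$Q^j:=Q\cap W^j$. These sets are nonempty and form a row-equitable partition
of $A^j$ with quotient $B$. For $w\in Q^j$, equation \eqref{eq:we} reads
\[
\sum_{v\in P^j}p_vA^j_{vw}=B_{PQ}\,q_w.
\]
We claim that this remains true for the normalised weights $p_v/p(P^j)$ and
$q_w/q(Q^j)$. This is clear if $B_{PQ}\in\{0,\infty\}$. Otherwise, summing over
$w\in Q^j$ gives $p(P^j)=q(Q^j)$, and the claim follows. Thus $A^j\to B$ for
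$j=1,2$, and Lemma~\ref{lem:core} gives (2).
\end{proof}

\begin{cor}\label{cor:dec}
Partition equivalence of rational matrices is decidable in polynomial time.
If $A^1\approx^*A^2$, we can also compute in polynomial time a matrix $B$ and
witnesses for $A^1\to B$ and $A^2\to B$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{theo:alg} to $A^1\oplus A^2$ and test condition (5). The
proof of (5)$\implies$(2) gives the witnesses.
\end{proof}

\begin{cor}\label{cor:min}
We have $A\approx^*\wc A$. Every matrix $A'\approx^*A$ has at least as many
rows, columns and nonzero entries as $\wc A$. If it has exactly as many rows
and columns, then $A'\cong\wc A$.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:core} and
Theorem~\ref{theo:char}. If $A'\approx^*A$, then $\wc A$ is isomorphic to
$\wc{A'}$, a quotient of $A'$. Each nonzero entry of a quotient comes from a
nonzero block, and a quotient with the dimensions of $A'$ comes from the
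partition into singletons.
\end{proof}

The relation $\approx$ is not transitive \cite[Example~6.3]{gkms}, so one step
does not always suffice. For real matrices and for the matrices of linear
programs, two steps do. The statement resembles Leighton's theorem on common
finite covers of graphs~\cite{leighton}.

\begin{cor}
Suppose that $A^1\approx^*A^2$ and that each of the two matrices has at most
one entry $\infty$. Then both are isomorphic to factors of a single matrix
$H$.
\end{cor}

\begin{proof}
Let $A^j\to B$ with weights $p^j,q^j$. Let $L$ be a common denominator of all
products $p^1_{v}p^2_{v'}$ and $q^1_{w}q^2_{w'}$. For rows $v$ of $A^1$ and
$v'$ of $A^2$ that belong to the same row $P$ of $B$, the matrix $H$ has
$Lp^1_vp^2_{v'}$ rows labelled $(v,v')$. Likewise it has $Lq^1_wq^2_{w'}$
columns labelled $(w,w')$ if $w,w'$ belong to the same column $Q$ of $B$. The
entry at such a row and column is
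\[
\frac1L\left(\frac{A^1_{vw}}{q^1_w}+\frac{A^2_{v'w'}}{q^2_{w'}}-B_{PQ}\right)
\]
if $B_{PQ}$ is finite. Otherwise $A^1_{vw}=A^2_{v'w'}=\infty$, because the
infinite blocks consist of a single entry, and we let the entry of $H$ be
$\infty$.

Group the rows and columns by the first components of their labels. In a
finite block, the last two terms cancel in every row sum by
row-equitability, and in every column sum by \eqref{eq:we}, both applied to
$A^2$. Thus the block of $v,w$ has row sums $A^1_{vw}$ and column sums
$p^1_vA^1_{vw}/q^1_w$. So $A^1$ is isomorphic to a factor of $H$, and by
symmetry so is $A^2$.
\end{proof}

\section{The Smallest Equivalent Linear Program}

For $A\in\RR^{V\times W}$, $b\in\RR^V$ and $c\in\RR^W$, we consider linear
programs in one of the two forms
\[
\min\{c^\tr x\mid Ax=b,\ x\ge0\},\qquad\max\{c^\tr x\mid Ax\le b\}.
\]
Programs that we compare are assumed to be in the same form. The \emph{matrix}
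of such a program is
\[
\tilde A=\begin{pmatrix}A&b\\c^\tr&\infty\end{pmatrix}.
\]
Two programs are \emph{partition equivalent}, or \emph{isomorphic}, if their
matrices are. We first extend \cite[Lemma~7.1]{gkms} to weighted partitions.

\begin{lem}[Weighted Reduction Lemma]\label{lem:red}
Let $\tilde A$ be the matrix of a program $L$, and let $\tilde A\to B$. Then
$B$ is the matrix of a program $L'$. The witnesses contain stochastic
submatrices $S$ and $D$ such that $x\mapsto Sx$ maps feasible solutions of $L$
to feasible solutions of $L'$, and $x'\mapsto Dx'$ does the converse. Both
maps preserve the objective value and optimality.
\end{lem}

\begin{proof}
The block containing $\infty$ has $\infty$ in each of its rows and columns. So
the last row and the last column of $\tilde A$ are classes of their own.
Hence $B$ is the matrix of a program with real data $A',b',c'$, and the four
witnesses have the form $C\oplus(1)$, $D\oplus(1)$, $R\oplus(1)$,
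$S\oplus(1)$. Equations \eqref{eq:mat} become
\[
AD=CA',\quad b=Cb',\quad c^\tr D=(c')^\tr,\qquad
RA=A'S,\quad Rb=b',\quad c^\tr=(c')^\tr S.
\]
So both maps preserve the objective value, and
\[
A'Sx-b'=R(Ax-b),\qquad ADx'-b=C(A'x'-b').
\]
As $C,D,R,S$ are nonnegative, both maps preserve feasibility. The two programs
therefore attain the same objective values, and optimality is preserved too.
\end{proof}

\begin{theo}\label{theo:main}
\leavevmode
\begin{enumerate}
\item There is a polynomial time algorithm that decides whether two rational
linear programs $L^1,L^2$ are partition equivalent. If they are, it computes
stochastic matrices $M^1,M^2$ such that $M^j$ maps every feasible solution of
$L^j$ to a feasible solution of $L^{3-j}$ with the same objective value, and
optimal solutions to optimal solutions.
\item Among the programs partition equivalent to a program $L$, there is one
that has both the fewest variables and the fewest constraints. It is unique
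up to isomorphism, and it also has the fewest nonzero coefficients. If $L$ is
rational, this program and the maps to and from it can be computed in
polynomial time.
\end{enumerate}
\end{theo}

\begin{proof}
For (1), apply Corollary~\ref{cor:dec} to the matrices of the two programs. If
they are equivalent, we obtain $\tilde A^1\to B$ and $\tilde A^2\to B$. Let
$S^j,D^j$ be the matrices given by Lemma~\ref{lem:red}, and put
$M^j:=D^{3-j}S^j$.

For (2), let $\tilde A$ be the matrix of $L$. By Lemma~\ref{lem:red},
$\wc{\tilde A}$ is the matrix of a program. Minimality and uniqueness follow
from Corollary~\ref{cor:min}. The algorithm is that of
Theorem~\ref{theo:alg}, and the maps are those of Lemma~\ref{lem:red}.
\end{proof}

\subsection{Comparison with Colour Refinement}\label{sec:comp}

Since $[A]$ and $\icf A$ are partition equivalent to $A$, neither is ever
smaller than $\wc A$. The difference can be as large as possible.

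\begin{exa}
Let $r\ge2$. Maximise $c^\tr x$ subject to $x_i+x_{i+1}\le1$ for
$1\le i\le r$, where
\[
c_1=1,\qquad c_j=4(j-1)\ \text{ for }2\le j\le r,\qquad c_{r+1}=2r-1.
\]
The costs have pairwise distinct absolute values. So colour refinement merges
no variables, even if we may first complement variables and negate rows as in
\cite{hulst}. The constraints are distinct too, so
$\icf{\tilde A}\cong\tilde A$.

Now put all constraints into one class and all variables into another, with
weights $p_i:=(2i-1)/r^2$ and $q:=c/(2r^2)$. The constraint matrix $A$ has row
sums $2$, and $p^\tr A=2q^\tr$. So this partition is weighted equitable, and
the smallest equivalent program is $\max\{2r^2x'\mid 2x'\le1\}$.
\end{exa}

\section{Lower Bounds}

\subsection{The Weighted Core}

The algorithm of Section~\ref{sec:alg} solves linear programs. We now show
that this cannot be avoided, even by an algorithm that is only required to
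save one column on matrices equivalent to the $(1\times1)$-matrix $(0)$.

\begin{theo}\label{theo:lphard}
Let $Mx=f$, $x\ge0$ be a system with integer coefficients and $s\ge1$
variables. Let $N$ be the number of variables and equations plus the total
bitlength of the nonzero coefficients. In time $O(N\log N)$ we can construct
an integer matrix $A$ with $s+3$ columns and the following properties.
\begin{enumerate}
\item If the system is infeasible, then $A\approx^*(0)$.
\item If it is feasible, then no matrix partition equivalent to $A$ has fewer
columns than $A$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\pi$ be the product of the numbers $1+|a|$ over all entries $a$ of $M$
and $f$. Every subdeterminant of $(M\mid f)$ has absolute value at most $\pi$.
So by Cramer's rule, a feasible system has a basic solution with all
coordinates at most $\pi$. Let $U\ge s\pi$ be an integer; $U=s2^N$ will do.
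Consider the homogeneous system in $z=(z_0,\ldots,z_{s+1})^\tr$ given by
\begin{gather*}
M(z_1,\ldots,z_s)^\tr-z_0f=0,\qquad z_1+\dots+z_{s+1}-Uz_0=0,\\
z_j\ge0\quad(0\le j\le s+1),\qquad z_0+jz_j\ge0\quad(1\le j\le s+1).
\end{gather*}
Write it as $Gz\ge0$, with two opposite rows for each equation. Let $A$ be $G$
with an additional column $w_*$, chosen so that all row sums are zero. This
can be done in time $O(N\log N)$. Note that $A$ and $G$ have the same column
space. A solution of $Gz\ge0$ with $z_0=0$ is zero, and a solution with
$z_0>0$ exists if and only if the original system is feasible.

Suppose that the system is infeasible. By Stiemke's lemma there is a positive
rational $p$ with $p^\tr A=0$, and we may scale it to have sum $1$. Together
with uniform column weights, it shows that the partition with one row class
and one column class is weighted equitable. Thus $\wc A=(0)$, which proves
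(1).

Suppose that the system is feasible, and consider a weighted equitable
partition with matrices $B,C,D,R,S$ as in \eqref{eq:mat}. Let $V_+$ be the
union of the supports of all nonnegative vectors in the column space of $A$.
If $u=Ay$ is such a vector, then so is $CRu=CBSy=ADSy$, and $CRu$ is positive
on every class that meets the support of $u$. Hence $V_+$ is a union of row
classes. It contains the row $r_j$ of each inequality $z_0+jz_j\ge0$, and it
contains no row that comes from an equation.

Every row in $V_+$ is therefore negative in column $w_*$ and nonnegative
elsewhere. By \eqref{eq:we}, the sign of $\sum_{v\in P}p_vA_{vw}$ is constant
on each column class. Applying this to a class $P\subseteq V_+$ shows that
$\{w_*\}$ is a class. The only row in $V_+$ with entry $-(1+j)$ in column
$w_*$ is $r_j$, so $\{r_j\}$ is a class. Applying the same observation to
$P=\{r_j\}$ shows that the columns of $z_0$ and $z_j$ together form a union of
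classes. This holds for all $j=1,\ldots,s+1$, and $s+1\ge2$. So all column
classes are singletons, and (2) follows from Corollary~\ref{cor:min}.
\end{proof}

The same lower bound applies to matrices of linear programs: take $b=0$ and
$c=0$. In the next corollary, rational numbers are given as pairs of integers.

\begin{cor}
Partition equivalence is decidable in strongly polynomial time if and only if
linear programs can be solved in strongly polynomial time.
\end{cor}

\begin{proof}
Apart from solving fewer than $2n$ linear programs, the algorithm of
Theorem~\ref{theo:alg} performs $n^{O(1)}$ arithmetic operations on numbers of
polynomial bitlength. The programs have $O(n^2)$ variables and constraints.
This proves the backward direction.

Conversely, clear denominators and apply Theorem~\ref{theo:lphard} with
$U=s\pi$. This is a strongly polynomial reduction from infeasibility to
partition equivalence. Solving a linear program reduces to feasibility tests
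in the usual way: write the primal and dual constraints and the equality of
the objectives in the form $Mx=f$, $x\ge0$, delete variables as long as the
system stays feasible, and find the remaining ones by Gaussian elimination.
\end{proof}

\subsection{The Iterated Core Factor}

We shall make the successive core factors of one matrix evaluate a circuit on
a list of inputs, one input per round. The gates are parity gadgets in the
style of Cai, F\"urer and Immerman~\cite{cfi}; simulating monotone circuits by
such gadgets goes back to Grohe~\cite{grohe}. In addition we need gadgets that
react to what was merged in earlier rounds.

A \emph{signal} is a triple of Boolean variables, its \emph{bits}. Distinct
signals are disjoint. A \emph{relation} is a nonempty set of assignments to a
nonempty set of at most nine bits, its \emph{scope}. Let $\Omega:=\{0,1\}^3$
and $\Delta:=\{000,111\}$, and let $\Omega_0$ and $\Omega_1$ be the sets of
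triples with an even and an odd number of ones. A \emph{network} consists of
finitely many signals and relations $Z_1,\ldots,Z_r$ on their bits. We require
that these include the relation $\{0,1\}$ on each bit and the relation
$\Delta$ on each signal.

Let $\CS$ be a set of signals, whose bits we call \emph{merged}. Let $Z_j^\CS$
be the set of restrictions of members of $Z_j$ to the unmerged bits of the
scope. Put $h:=\lceil\log_2(r+1)\rceil+10$. We define a $0$-$1$-matrix
$A_\CS$. It has two columns $\beta^0,\beta^1$ for each unmerged bit $\beta$,
one column $\beta^*$ for each merged bit $\beta$, and \emph{tag columns}
$t_1,\ldots,t_h$. Its rows are as follows.
\begin{itemize}
\item For each $j$ and each $\alpha\in Z_j^\CS$ there is a row. It has a $1$
in column $\beta^{\alpha(\beta)}$ for each unmerged bit $\beta$ of the scope
of $Z_j$, a $1$ in column $\beta^*$ for each merged bit $\beta$ of the scope,
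and the binary digits of $j$ in the tag columns.
\item For $1\le i\le h$ there is a \emph{tag row} with a $1$ in the columns
$t_1,\ldots,t_i$.
\end{itemize}
All other entries are $0$.

A set of assignments is \emph{unbiased} in a bit if exactly half of its
members set this bit to $1$. It is unbiased in a signal if it is unbiased in
its three bits. Let $\CT$ be a set of signals disjoint from $\CS$. A
\emph{fibre} is a maximal subset of some $Z_j^\CS$ whose members agree outside
the bits of $\CT$. We call $\CT$ \emph{admissible} for $\CS$ if every fibre is
unbiased in each bit of $\CT$ that lies in its scope.

\begin{lem}\label{lem:net}
For every $\CS$ there is an admissible set $\CT$ that contains all other
admissible sets, and $[A_\CS]\cong A_{\CS\cup\CT}$.
\end{lem}

\begin{proof}
An admissible set $\CT$ defines a partition of $A_\CS$. Its row classes are
the fibres and the individual tag rows. Its column classes are the pairs
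$\{\beta^0,\beta^1\}$ for the bits $\beta$ of $\CT$, and singletons otherwise.
This partition is equitable, and its quotient is $A_{\CS\cup\CT}$. It suffices
to show that every equitable partition refines a partition of this form, for
then the coarsest one has this form.

Consider an equitable partition. The last tag row has a larger sum than any
other row, so it is a class. Hence the tag columns form a union of classes.
The tag rows are the only rows that vanish on all other columns, and their
sums are distinct. So each tag row is a class, and therefore each tag column
is a class. It follows that rows of different relations lie in different
classes. The sum of the rows of the relation $\{0,1\}$ on a bit $\beta$ is
positive exactly in the columns of $\beta$. So columns of different bits lie
in different classes.

Let $T$ be the set of bits $\beta$ for which $\{\beta^0,\beta^1\}$ is a class,
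and define fibres with respect to $T$ as above. Rows in the same class agree
outside $T$, so each fibre is a union of row classes. The columns
$\beta^0,\beta^1$ for $\beta\in T$ thus have equal sums over each fibre, that
is, the fibres are unbiased in these bits. If $T$ contained just one or two
bits of a signal, the fibres of the relation $\Delta$ on this signal would be
singletons and hence biased. So $T$ is the set of bits of an admissible set of
signals.
\end{proof}

The relations required in every network place no restriction on the set of
signals $\CT$. The next lemma provides three kinds of relations that do. The
signals in the scope of each are distinct.

\begin{lem}\label{lem:gadgets}
Let $\CS,\CT$ be disjoint sets of signals. For each of the following
relations, all fibres are unbiased in the signals of $\CT$ in its scope if and
only if the stated condition holds.
\begin{enumerate}
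\item The \emph{clause} $z\Rightarrow x_1\vee\dots\vee x_a$, for $0\le a\le2$,
consists of the members of $\Delta\times\Omega^a$ on $(z,x_1,\ldots,x_a)$ with
an even number of ones. Condition: if $z\in\CT$, then $x_i\in\CS\cup\CT$ for
some $i$.
\item $\operatorname{After}(z,x):=(\{000\}\times\Omega)\cup
(\{111\}\times\Omega_0)$. Condition: if $z\in\CT$, then $x\in\CS$.
\item $\operatorname{Until}(z,x):=(\Delta\times\Omega_1)\cup
(\Omega_0\times\Omega_0)$. Condition: if $z\in\CT$, then $x\notin\CS$.
\end{enumerate}
\end{lem}

\begin{proof}
We use that $\Delta,\Omega_0,\Omega_1,\Omega$ are unbiased in all three bits,
and that disjoint unions of unbiased sets are unbiased.

(1) If some signal of the scope is in $\CS$, the condition holds. The
restricted relation is then a product of sets $\Delta$ and $\Omega$, so all
fibres are unbiased. Suppose that no signal of the scope is in $\CS$. Fixing
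all signals but $x_i$ leaves $\Omega_0$ or $\Omega_1$ for $x_i$, so the fibres
are unbiased in every $x_i\in\CT$. Now let $z\in\CT$. If some $x_i$ is in
$\CT$, then fixing all signals but $z$ and $x_i$ leaves four assignments with
$z=000$ and four with $z=111$, so the fibres are unbiased in $z$. If no $x_i$
is in $\CT$, the fibres are singletons and are biased in $z$.

(2) The restrictions to $z$ and to $x$ are $\Delta$ and $\Omega$. This settles
the cases in which one of the signals is in $\CS$. Otherwise, fixing $z$
leaves $\Omega$ or $\Omega_0$ for $x$, so the fibres are unbiased in $x$ if
$x\in\CT$. The relation has eight members with $z=000$ and four with $z=111$,
so some fibre is biased in $z$ if $z\in\CT$.

(3) Suppose that neither signal is in $\CS$. Fixing $x$ leaves $\Delta$ or
$\Omega_0$ for $z$, and fixing $z$ leaves $\emptyset$, $\Omega_0$, $\Omega_1$
or $\Omega$ for $x$. So all fibres are unbiased. If only $z$ is in $\CS$, the
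restricted relation is $\Omega$, which is unbiased. If only $x$ is in $\CS$,
it is $\Delta\cup\Omega_0$, which has five members and is therefore biased in
$z$. If both are in $\CS$, there is nothing to check.
\end{proof}

\begin{theo}\label{theo:seth}
Let $0<\varepsilon<1$. Suppose that the number of columns of $\icf A$ can be
computed in time $O((n+m)^{2-\varepsilon})$ for all $0$-$1$-matrices $A$. Then
satisfiability of Boolean circuits with $\nu$ inputs and size $g\ge\nu$ can be
decided in time $2^{(1-\varepsilon/2)\nu}g^{O(1)}$. In particular, the Strong
Exponential Time Hypothesis~\cite{ip} fails.
\end{theo}

\begin{proof}
Let $\Gamma$ be such a circuit. As in \cite{williams}, we split the inputs
into two halves. Let $a_1,\ldots,a_k$ be the assignments to the first
$\lceil\nu/2\rceil$ inputs.

We first build a circuit $\Gamma'$ of size $O(kg)$ with inputs
$s_1,\ldots,s_k$. Its gates are binary conjunctions and disjunctions of at
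most two arguments, the empty disjunction being $0$. It will accept the $i$th
unit vector if and only if $a_i$ extends to a satisfying assignment of
$\Gamma$. Push the negations of $\Gamma$ to the inputs, which at most doubles
its size. Represent each literal from the first half by the disjunction of all
$s_i$ such that $a_i$ satisfies it, and represent the constant $1$ by the
disjunction of all $s_i$. On top of these shared gates, take one copy of
$\Gamma$ for each assignment to the second half. The output gate $o$ computes
the disjunction of the outputs of the copies. Note that all gates of $\Gamma'$
have value $0$ on the zero vector.

Our network has a signal for each input and each gate of $\Gamma'$, and
\emph{clock signals} $c_1,\ldots,c_k$. Besides the required relations it has:
\begin{itemize}
\item the clause $z\Rightarrow x_1\vee\dots\vee x_a$ for each disjunction $z$
with distinct arguments $x_1,\ldots,x_a$, and the clause $z\Rightarrow x$ for
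each argument $x$ of a conjunction $z$;
\item $\operatorname{After}(c_{i+1},c_i)$ for $1\le i<k$;
\item $\operatorname{Until}(s_i,c_i)$ and the clauses $s_i\Rightarrow c_i$ and
$s_i\Rightarrow o$ for $1\le i\le k$.
\end{itemize}
Let $A:=A_\emptyset$. There are $O(kg)$ relations, so $n+m=O(kg\log(kg))$, and
$A$ can be constructed in time $kg^{O(1)}$.

Put $\CS_0:=\emptyset$ and $\CS_t:=\CS_{t-1}\cup\CT_t$, where $\CT_t$ is the
largest set admissible for $\CS_{t-1}$. Let $\CS_\infty$ be the union of the
$\CS_t$. By Lemma~\ref{lem:net} we have $\icf A\cong A_{\CS_\infty}$, and this
matrix has $3|\CS_\infty|$ fewer columns than $A$. Lemma~\ref{lem:gadgets}
gives three facts.
\begin{enumerate}[label=(\alph*)]
\item $c_i\in\CT_t$ if and only if $t=i$. Indeed, for $i>1$ the signal $c_i$
can only be added after $c_{i-1}$, and the set $\{c_i\}$ is admissible as soon
as $c_{i-1}$ has been added. The set $\{c_1\}$ is admissible at the start.
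\item If $s_i\in\CT_t$, then $t=i$ and $o\in\CS_t$. Indeed, the three
relations for $s_i$ give $c_i\in\CS_t\setminus\CS_{t-1}$ and $o\in\CS_t$.
\item Every gate in $\CS_t$ has value $1$ when exactly the inputs in $\CS_t$
are set to $1$. This follows from the gate clauses by induction along the
circuit.
\end{enumerate}

Suppose that $\CS_\infty$ contains a signal other than the clock signals. By
(c) it contains an input. Let $t$ be the first round in which an input is
added. By (b), the only input in $\CS_t$ is $s_t$, and $o\in\CS_t$. By (c),
$\Gamma'$ accepts the $t$th unit vector, so $\Gamma$ is satisfiable.

Conversely, suppose that $\Gamma'$ accepts the $i$th unit vector. If
$\CS_{i-1}$ contains only clock signals, consider the set consisting of $c_i$,
$s_i$ and all gates with value $1$ on this vector. By (a) and
Lemma~\ref{lem:gadgets} it is admissible for $\CS_{i-1}$, so $s_i\in\CS_i$. In
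either case $\CS_\infty$ contains a signal other than the clock signals.

Thus $\Gamma$ is satisfiable if and only if $|\CS_\infty|>k$. We can read this
off the number of columns of $\icf A$, in total time
$k^{2-\varepsilon}g^{O(1)}=2^{(1-\varepsilon/2)\nu}g^{O(1)}$.
\end{proof}

\section{Conclusions}

Partition equivalence has a complete invariant, the weighted core, which is
also the smallest member of its class and is computable in polynomial time.
This makes the reduction theorem of \cite{gkms} algorithmic and determines
exactly how far it can shrink a linear program.

The lower bounds show that the additional reduction has a price. In the worst
case, finding the weighted core is no easier than solving a linear program, so
we do not propose it as a general replacement for colour refinement in
preprocessing. Iterating colour refinement is not cheap either: unless circuit
satisfiability has an exponential speed-up, the quadratic dependence on $n+m$
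in the known algorithm is optimal up to subpolynomial factors.

One gap remains. For a weighted core with $k$ rows and columns, we solve up to
$2(k-1)$ linear programs, whereas our lower bound accounts for only one. We do
not know whether polylogarithmically many programs with $O(n+m)$ nonzero
coefficients, together with quasilinear additional time, always suffice.

\end{document}
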